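# Bounds on the Magnitude and Sign of the $s$-wave Scattering Length of Chromium from Thermal Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two-sided bounds that convert cross-dimensional relaxation times of a dipolar Bose gas into an interval for the signed scattering length $a$. They hold for the orbit-averaged linearized Boltzmann equation, with no Gaussian ansatz or other truncation. At known density, one half-life fixes $|a|$ for $^{52}$Cr with a kinetic-theory error of about $\pm1\%$. At unknown density, two half-lives of the same cloud test the sign: at threshold their ratio is below $1.042$ for every $a\le0$, and lies between $1.12$ and $1.24$ for $^{52}$Cr. The same two curves give the magnitude without a density calibration. We also show that the variational problem behind the customary 2.65 collisions per rethermalization has infimum zero.

---

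The $s$-wave scattering length $a$ controls the evaporative cooling of a Bose gas and the stability of its condensate. In chromium it competes with the dipolar length $D=\mu_0\mu^2M/12\pi\hbar^2\approx15\,a_0$, where $\mu$ is the magnetic moment and $M$ the mass. Cross-dimensional thermalization [1] gives access to $a$ without any knowledge of the molecular spectrum.

Schmidt *et al.* [2] used this method to obtain $a(^{52}\mathrm{Cr})=170(39)\,a_0$ and $a(^{50}\mathrm{Cr})=40(15)\,a_0$. Their error was dominated by the density calibration, and the dipolar interaction was neglected. Their evidence for the sign required data over two decades in temperature.

Spectroscopy has since given an effective low-field value of $102.5(4)\,a_0$ for $^{52}$Cr [3]. A recent mass-scaled model gives $44.47(3)$, $109.76(11)$ and $-55.5(2)\,a_0$ for $^{50}$Cr, $^{52}$Cr and $^{54}$Cr, before dipolar renormalization [4]. Griesmaier *et al.* [5] avoided the atom-number calibration by using $D$ as a ruler in an expanding condensate, and found $96(20)\,a_0$.

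Thermalization remains in use for atoms whose spectra are hard to assign [6,7]. Its analysis relies on variational estimates [8], on initial slopes or a Gaussian ansatz [9,10], or on Monte Carlo simulation [11]. The closest earlier work is that of Wang and Bohn [10], who obtained the initial rates of dipolar bosons at threshold, including the term linear in $a$. To our knowledge, none of these treatments bounds the error made when a decay observed over a finite time is assigned a single rate.

In this paper, we prove such a bound. The main step is an exact expression for the variance of the decay rates that contribute to the signal. We obtain three results.

(i) The entire relaxation curve lies between two explicit functions, for an arbitrary energy-dependent $s$-wave amplitude and with dipolar scattering included.

(ii) Two half-lives at a single temperature can exclude every negative scattering length, whatever the density.

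(iii) The same two curves bracket $a/D$, with an error that vanishes as they are read earlier.

These results improve the method of Ref. [2] and its successors. We report no new measurement, and the spectroscopic values [3,4] remain the most precise numbers for chromium.

We consider a nondegenerate gas in a harmonic trap with rationally independent frequencies, polarized along the trap axis $z$. Positions $q_i$ are measured in units of $\sqrt{k_BT/M\omega_i^2}$ and velocities $v_i$ in units of $\sqrt{k_BT/M}$. The energies along the axes are $E_i=(q_i^2+v_i^2)/2$. For a distribution $f_{\rm eq}(1+h)$ with small $h$, the collision term is $-Lh$, where

$$Lh=n(\mathbf q)\Big\langle v_r\!\int\! d\sigma\,(h+h_1-h'-h_1')\Big\rangle_{\mathbf v_1}.\tag{1}$$

Here $n$ is the density, $v_r$ the physical relative speed, and the average is over the collision partner.

In the limit of collisions slow compared with the trap motion, $h$ depends only on the $E_i$ and obeys $\dot h=-Ah$ [8]. The operator $A$ is $L$ averaged over the three oscillation phases. It is self-adjoint and nonnegative for the scalar product $(h_1,h_2)$ given by the equilibrium average of $h_1h_2$. All bounds below refer to this equation.

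A small change of $\omega_x$ prepares $h\propto E_x-1$. Apart from the conserved total energy, this is a combination of

$$\varphi_0=2E_z-E_x-E_y,\qquad \varphi_2=E_x-E_y .$$

The two parts do not mix, because $A$ commutes with the exchange of $x$ and $y$. One experiment therefore yields two curves, $2T_z-T_x-T_y$ and $T_x-T_y$. Normalized to their initial values, they are

$$R_m(t)=\frac{(\varphi_m,e^{-At}\varphi_m)}{\|\varphi_m\|^2},\qquad m=0,2.\tag{2}$$

We drop the index where possible and write $\varphi=\sum c_iE_i$, with $\sum c_i=0$ and $\|\varphi\|=|c|$.

By the spectral theorem, $R(t)$ is the average of $e^{-\lambda t}$ over a probability distribution of rates $\lambda\ge0$. Its mean and relative variance are

$$\Gamma=\frac{(\varphi,A\varphi)}{|c|^2},\qquad \kappa=\frac{\|A\varphi/\Gamma-\varphi\|^2}{|c|^2}.$$

A classical moment inequality [12] then gives, for all $t\ge0$,

$$e^{-\Gamma t}\le R(t)\le 1-\frac{1-e^{-(1+\kappa)\Gamma t}}{1+\kappa}.\tag{3}$$

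The left side is Jensen's inequality. For the right side, take the quadratic in $\lambda$ that equals $e^{-\lambda t}$ at $0$ and is tangent to it at $(1+\kappa)\Gamma$. It lies above $e^{-\lambda t}$ for $\lambda\ge0$, because the third derivative of the exponential is negative. Its average is unchanged if the distribution is replaced by weights $\kappa/(1+\kappa)$ and $1/(1+\kappa)$ at these two points, since the mean and variance agree. This proves Eq. (3).

The right side increases with $\kappa$, so any upper bound on $\kappa$ may be used. For $\kappa<1$, the half-life $t_m$ of $R_m$ satisfies

$$1\le\frac{\Gamma_mt_m}{\ln2}\le H(\kappa_m),\qquad H(\kappa)=\frac{\ln[2/(1-\kappa)]}{(1+\kappa)\ln 2}.\tag{4}$$

It remains to control $\kappa$, which involves infinitely many moments of the distribution. Let $\tilde h(\mathbf w)$ be the average of $h$ in a Gaussian cloud with temperatures $T(1+w_i)$. This map sends the orthonormal Laguerre polynomials $L_j(E_i)$ to $(-w_i)^j$. Hence $\|h\|^2$ is the sum of the squared Taylor coefficients of $\tilde h$, which we denote by $\|\tilde h\|^2$.

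Such a cloud is invariant under the trap motion, so the phase average drops out of $\widetilde{A\varphi}$. Define

$$\mathbf u=\frac{\mathbf v-\mathbf v_1}{\sqrt2},\qquad Q=\sum c_iu_i^2,\qquad g(\mathbf u)=v_r\!\int\! d\sigma\,[Q(\mathbf u)-Q(\mathbf u')].$$

For $h=\varphi$, the parenthesis in Eq. (1) is $[Q(\mathbf u)-Q(\mathbf u')]/2$. With one atom drawn from the anisotropic cloud and the other from equilibrium, the $u_i$ are independent Gaussians of variance $\tau_i=1+w_i/2$. The average of $n(\mathbf q)$ is $\bar n\prod\tau_i^{-1/2}$, where $\bar n=n(0)/\sqrt8$. Therefore

$$\Phi(\mathbf w)\equiv\frac{\widetilde{A\varphi}}{\Gamma}=\frac{2\langle G\rangle_\tau}{\sqrt{\tau_1\tau_2\tau_3}},\qquad \kappa=\frac{\|\Phi-\sum c_iw_i\|^2}{|c|^2},\tag{5}$$

with $G=\bar ng/4\Gamma$. The terms linear in $\mathbf w$ give $\Gamma=\bar n\langle gQ\rangle/8|c|^2$, where an unmarked average has $\tau_i=1$. Equivalently, $\langle GQ\rangle=\langle Q^2\rangle=2|c|^2$.

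We first evaluate Eq. (5) for a constant isotropic cross section $\sigma$. Then $g=\sigma v_rQ$, which gives the familiar $\Gamma=\frac25\bar n\sigma\bar v_r$ with $\bar v_r=\sqrt{16k_BT/\pi M}$. We write $G_s$, $\Phi_s$ and $\kappa_s$ for this case. By permutation symmetry $\kappa_s$ is independent of $c$, so we take $c=(1,-1,0)$.

Put $y_i=-w_i/2$ and $s=2\beta/(1+2\beta)$. Gaussian integration gives

$$\langle Qe^{-\beta u^2}\rangle_\tau=-(1-s)^{7/2}\Big[\frac{y_1}{1-sy_1}-\frac{y_2}{1-sy_2}\Big]\prod_i(1-sy_i)^{-1/2}.$$

We now insert $|\mathbf u|\propto\int_0^\infty(1-e^{-\beta u^2})\beta^{-3/2}d\beta$. After normalization, the resulting beta integrals replace $(1-s)^{7/2}s^j$ by

$$\{s^j\}=\frac{(-1/2)_j}{(7/2)_j}=1,\,-\tfrac17,\,-\tfrac1{63},\,-\tfrac1{231},\,-\tfrac5{3003},\dots$$

Here $(\cdot)_j$ is the rising factorial, and $\{\cdot\}$ is extended linearly.

Let $U_j(s)$ and $V_j(s)$ be the coefficients of $y^j$ in $(1-y)^{-1/2}(1-sy)^{-1/2}$ and $y(1-y)^{-1/2}(1-sy)^{-3/2}$, respectively. In multi-index notation, $\Phi_s=-2\sum C_{\mathbf j}\,\mathbf y^{\mathbf j}$, and

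$$C_{\mathbf j}=\big\{(V_{j_1}U_{j_2}-U_{j_1}V_{j_2})U_{j_3}\big\},\qquad \kappa_s=\sum_{j_1>j_2,\ |\mathbf j|\ge2}4^{1-|\mathbf j|}C_{\mathbf j}^2.\tag{6}$$

Table I lists all terms through degree five.

**Table I.** Coefficients $C_{\mathbf j}$. As a check, each row obeys $\sum(j_1-j_2)C_{\mathbf j}=1$, which follows by differentiating $\Phi_s$ with respect to $y_1$ at $y_1=y_2=y_3$.

| Degree | Denominator | $j_1j_2j_3$: numerator | Contribution to $\kappa_s$ |
|---|---|---|---|
| 2 | 7 | 200: 2; 101: 3 | 0.066327 |
| 3 | 21 | 300: 5; 210: −5; 201: 2; 102: 7 | 0.014598 |
| 4 | 231 | 400: 48; 310: −46; 301: 19; 211: −27; 202: 18; 103: 65 | 0.002945 |
| 5 | 3003 | 500: 560; 410: −524; 401: 220; 320: −3; 311: −290; 302: 199; 212: −267; 203: 202; 104: 744 | 0.000618 |

To bound the remainder, write

$$B=\prod_i(1-y_i)^{-1/2}=\sum_{\mathbf j} b_{\mathbf j}\mathbf y^{\mathbf j},\qquad b_{\mathbf j}=\prod_i b_{j_i},\qquad b_j=4^{-j}\binom{2j}{j}.$$

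At degree $J$, the coefficients of $B$ are at most $b_J$ and sum to $(2J+1)b_J$. Their squares thus sum to at most $(2J+1)b_J^2\le1$.

Next define $1-S_i=\{(1-sy_i)^{-1}\prod_l(1-sy_l)^{-1/2}\}$. The series $S_i$ has nonnegative coefficients, whose sum is $1-{}_2F_1(-\frac12,\frac52;\frac72;1)=1-5\pi/32$. In terms of these series,

$$-\Phi_s/2=B\,(y_1+y_2S_2)-B\,(y_2+y_1S_1).$$

Both terms have nonnegative coefficients. At each degree, the triangle inequality bounds the Euclidean norm of either set of coefficients by $2-5\pi/32$. Since $C_{\mathbf j}$ is antisymmetric in $j_1$ and $j_2$, we obtain $\sum_{j_1>j_2}C_{\mathbf j}^2<2.28$ at every degree. Degrees six and higher contribute less than $2.28/768$ to Eq. (6), so

$$0.0844<\kappa_s<0.0875.\tag{7}$$

For a constant cross section, the number of collisions per rethermalization, $\alpha=\bar n\sigma\bar v_r\,t_m/\ln2$, is therefore confined to

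$$2.5\le\alpha<2.61 .\tag{8}$$

If the $1/e$ time replaces $t_m/\ln 2$, Eq. (3) gives $2.5\le\alpha<2.68$.

The value 2.65 used in Ref. [2] has a different origin. It is a variational estimate of the smallest decay rate of $A$ [8], and no smallest positive rate exists. To see this, note that the symmetrized form of Eq. (1) gives $(h,Ah)\le4(h,\nu h)$, where $\nu\le{\rm const}\times e^{-q^2/2}(1+|\mathbf v|)$ is the collision frequency.

If all three $E_i$ lie in $[E,2E]$, each factor $e^{-q_i^2/2}$ has phase average $O(E^{-1/2})$, and $\nu$ averages to $O(1/E)$. Every $h$ supported in this cube thus has Rayleigh quotient $O(1/E)$. Such functions can be chosen with either exchange symmetry and orthogonal to the conserved quantities. Enlarging the trial space therefore drives the variational $\alpha$ to infinity. Equation (3) is unaffected by these rarely colliding atoms, since it allows for rates down to zero.

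We now include the dipolar interaction and the energy dependence. We use the cross section

$$\frac{d\sigma}{d\Omega}=2W(\mathbf e),\qquad W=|f_s+DP_2(e_z)|^2,\qquad f_s=\frac{e^{i\delta}\sin\delta}{k},\tag{9}$$

where $\mathbf e$ is the unit normal to the scattering plane and $\delta(k)$ is the $s$-wave phase shift.

At threshold, where $f_s=-a$, this is the cross section of Ref. [9] in a shorter form. The symmetrized dipolar Born amplitude is $-D$ times the sum of $P_2$ over the directions of $\mathbf k\pm\mathbf k'$. These two directions and $\mathbf e$ form an orthonormal frame, over which $P_2$ sums to zero.

For a zero-range core, Eq. (9) remains correct to first order in $D$ at any phase shift. The distortion of the $s$ wave changes only the real $s$–$d$ part $f_{sd}$ of the Born amplitude, through the radial integral

$$e^{i\delta}\int_0^\infty\frac{j_2(r)\sin(r+\delta)}{r^2}\,dr=\frac{e^{i\delta}\cos\delta}{12}.$$

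This follows from $j_2(r)/r^2=\frac1{16}\int_{-1}^1(1-s^2)^2\cos(rs)\,ds$. Because $e^{i\delta}\cos\delta=1+ikf_s$, the amplitude gains the term $ikf_sf_{sd}$. It is in quadrature with $f_s$ and does not alter the cross section at first order. Corrections to the Born amplitude for strong dipoles are studied in Ref. [13].

To find $g$, write $Q=u^2Y(\hat{\mathbf u})$ and $\hat{\mathbf u}'=\hat{\mathbf u}\cos\chi+\mathbf t\sin\chi$, with $\mathbf t=\mathbf e\times\hat{\mathbf u}$. The mean of $\cos^2\chi$ is $1/3$, the cross term averages to zero, and $Y(\hat{\mathbf u})+Y(\mathbf t)+Y(\mathbf e)=0$. Hence $g=8\pi v_ru^2F$, with

$$F(\hat{\mathbf u})=\tfrac23\big\langle W(\mathbf e)\,[2Y(\hat{\mathbf u})+Y(\mathbf e)]\big\rangle_{\mathbf e\perp\hat{\mathbf u}} .$$

An average over a great circle multiplies a spherical harmonic of degree $l$ by $P_l(0)$. A term $P_K$ in $W$ thus contributes the degree-$l$ part of $P_KY$ with the factor $\frac23[2P_K(0)+P_l(0)]$.

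Let $\tilde a=-{\rm Re}f_s$, so that $W=|f_s|^2-2\tilde aDP_2+D^2P_2^2$. With $\zeta=\hat u_z$, $Z_4=7\zeta^2-1$ and $Z_6=33\zeta^4-18\zeta^2+1$, the required identities are

$$P_2^2=\tfrac15+\tfrac27P_2+\tfrac{18}{35}P_4,\qquad P_2P_4=\tfrac27P_2+\tfrac{20}{77}P_4+\tfrac5{11}P_6,$$

$$P_2=-\tfrac27+\tfrac3{14}Z_4,\qquad P_4=\tfrac1{21}-\tfrac{15}{77}Z_4+\tfrac{35}{264}Z_6 .$$

We have $Y_0=2P_2$ and $Y_2=\hat u_x^2-\hat u_y^2$, and $Y_2Z_l$ is a harmonic of degree $l$. Collecting terms gives

$$F_0=2\big[\gamma_0P_2+\tfrac37D(\tilde a+\tfrac{D}{11})P_4+\tfrac3{44}D^2P_6\big],$$

$$F_2=Y_2\big[\gamma_2+\tfrac5{28}D(\tilde a-\tfrac{31D}{55})Z_4+\tfrac7{352}D^2Z_6\big],$$

where

$$\gamma_0=|f_s|^2+\tfrac47\tilde aD+\tfrac17D^2,\qquad \gamma_2=|f_s|^2-\tfrac47\tilde aD+\tfrac27D^2.\tag{10}$$

Relative to $Y_m$, the squared norms of $2P_4$, $2P_6$, $Y_2Z_4$ and $Y_2Z_6$ are $5/9$, $5/13$, $4/3$ and $128/91$. The parts of $F_m$ with $l\ge4$ therefore have relative squared norms

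$$\begin{aligned}N_0^2&=\tfrac5{49}D^2\big(\tilde a+\tfrac D{11}\big)^2+\tfrac{45}{25168}D^4,\\ N_2^2&=\tfrac{25}{588}D^2\big(\tilde a-\tfrac{31D}{55}\big)^2+\tfrac7{12584}D^4.\end{aligned}\tag{11}$$

Let $[\cdot]_p$ denote the average over $\epsilon=\hbar^2k^2/Mk_BT=u^2/2$ with normalized weight $\epsilon^pe^{-\epsilon}$. Define

$$\bar\gamma_m=[\gamma_m]_3,\qquad \Delta_m^2=\frac{[(\gamma_m-\bar\gamma_m)^2+N_m^2]_{7/2}}{\bar\gamma_m^2}.$$

Our main result is that Eqs. (3) and (4) hold with

$$\boxed{\ \Gamma_m=\tfrac{16\pi}5\,\bar n\,\bar v_r\,\bar\gamma_m,\qquad \kappa_m\le\big(0.296+\tfrac23\Delta_m\big)^2.\ }\tag{12}$$

The rate follows from $\Gamma=\bar n\langle gQ\rangle/8|c|^2$. At threshold it reproduces the short-time rates of Refs. [7,10], whose dipole length is $3D/2$.

To prove the bound on $\kappa$, note that $G=u^3F/\bar u\bar\gamma$, where $\bar u=\langle uQ^2\rangle/\langle Q^2\rangle$ and $\bar u^2=512/25\pi$. Since $\langle u^2Q^2\rangle=14|c|^2$,

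$$\langle(G-G_s)^2\rangle=\frac{175\pi}{256}\,|c|^2\Delta^2 .\tag{13}$$

The function $G-G_s$ is even in each $u_i$ and has no $l=0$ part. Its $l=2$ part has the angular form $Y$ and is orthogonal to $Q$. Its expansion in normalized Hermite polynomials of orders $2\mathbf j$ therefore has coefficients $\xi_{\mathbf j}$ only for $|\mathbf j|\ge2$.

The average $\langle\cdot\rangle_\tau$ of such a polynomial is $\sqrt{b_{\mathbf j}}\,(\mathbf w/2)^{\mathbf j}$. By Eq. (5), the coefficient of $\mathbf w^{\mathbf p}$ in $(\Phi-\Phi_s)/2$ is $2^{-|\mathbf p|}\sum_{\mathbf j}\pm b_{\mathbf p-\mathbf j}\sqrt{b_{\mathbf j}}\,\xi_{\mathbf j}$. With $\theta=1/\sqrt6$, the Cauchy–Schwarz inequality bounds its square by

$$\Big[\frac{(4\theta)^{2-|\mathbf p|}}{16}\sum_{|\mathbf j|\ge2}b_{\mathbf p-\mathbf j}b_{\mathbf j}\Big]\sum_{\mathbf j}b_{\mathbf p-\mathbf j}\,\theta^{|\mathbf p-\mathbf j|}\,\xi_{\mathbf j}^2 .$$

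Without the restriction on $\mathbf j$, the sum in the bracket equals one, because $B^2=\prod(1-y_i)^{-1}$. With the restriction, it is at most $3/8$ for $|\mathbf p|=2$. For $|\mathbf p|=3$ it equals $1/2$, by the symmetry $\mathbf j\leftrightarrow\mathbf p-\mathbf j$. Since $(4\theta)^{-2}=3/8$, the bracket never exceeds $3/128$. Summing over $\mathbf p$ and using Eq. (13),

$$\|\Phi-\Phi_s\|^2\le\frac3{32}(1-\theta)^{-3/2}\,\frac{175\pi}{256}\,|c|^2\Delta^2\le\frac49|c|^2\Delta^2 .$$

The triangle inequality and $\sqrt{\kappa_s}<0.296$ complete the proof of Eq. (12).

The sign of the scattering length follows from comparing the two half-lives. In the threshold regime, $\Delta_m=N_m/\gamma_m$. With $x=a/D$, Eq. (4) becomes

$$\frac{\rho}{H(\kappa_0)}\le\frac{t_2}{t_0}\le\rho\,H(\kappa_2),\qquad \rho=\frac{\Gamma_0}{\Gamma_2}=\frac{7x^2+4x+1}{7x^2-4x+2},\tag{14}$$

where each side requires its own $\kappa_m<1$. Density, temperature and trap frequencies have cancelled. We claim that

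$$\frac{t_2}{t_0}\ge1.042\ \Rightarrow\ a>0,\qquad\qquad \frac{t_0}{t_2}\ge1.042\ \Rightarrow\ a<\frac D4 .\tag{15}$$

Put $\bar\kappa=(0.296+2\Delta/3)^2$. For $\Delta\le0.56$ we have $\bar\kappa<1/2$ and $d\bar\kappa/d\Delta<1$. In that range, $d\ln H/d\kappa\le1/\ln2-2/3<1$. Since $H(0.296^2)<1.042$, it follows that $H(\bar\kappa)<1.042\,e^{\Delta}$.

For $x\le0$, Eq. (11) gives $N_2\le(0.21|x|+0.12)D^2$. Comparison with $\gamma_2$ shows that $\Delta_2\le0.42$. Comparison with $\gamma_2-\gamma_0=(8|x|+1)D^2/7$ shows that $\rho\le1-\Delta_2\le e^{-\Delta_2}$. Hence $t_2/t_0<1.042$.

For $x\ge1/4$, we have $N_0\le(0.32x+0.052)D^2$. The same comparisons give $\Delta_0\le0.56$ and $1/\rho\le e^{-\Delta_0}$, so $t_0/t_2<1.042$. This proves Eq. (15).

Table II applies these bounds to the bosonic isotopes. Both $^{50}$Cr and $^{52}$Cr pass the test for a positive sign with a clear margin. The negative value predicted for $^{54}$Cr, which was not measured in Ref. [4], would reverse the order of the half-lives. If the density is also known, the half-life $t_2$ and Eq. (4) fix $a$ to about $\pm1.1\%$ for $^{52}$Cr, and to within about $\pm1.5\%$ for the other two isotopes.

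**Table II.** Threshold bounds from Eqs. (12) and (14). The inputs $a/D$ are rounded from Ref. [3] for $^{52}$Cr and from the unrenormalized values of Ref. [4] for the other isotopes.

| Isotope | $a/D$ | $\kappa_0\le$ | $\kappa_2\le$ | $\rho$ | $t_2/t_0$ |
|---|---|---|---|---|---|
| $^{50}$Cr | 3.1 | 0.127 | 0.115 | 1.418 | 1.33 to 1.50 |
| $^{52}$Cr | 6.8 | 0.106 | 0.100 | 1.179 | 1.12 to 1.24 |
| $^{54}$Cr | −3.5 | 0.134 | 0.112 | 0.715 | 0.67 to 0.76 |

The magnitude can also be obtained without a calibrated density. Suppose $|a|\ge3D$, which for $^{52}$Cr can be checked with a density known only to a factor of two. In this range $\Delta_m$ decreases with $|a|$ and is at most $0.126$, so $\kappa_m<0.15$. The relation between $\rho$ and $a$ inverts to

$$a=D\,\frac{2(\rho+1)+\sqrt{29\rho-10\rho^2-3}}{7(\rho-1)} .\tag{16}$$

By Eq. (3), the ratio of the times at which $R_2$ and $R_0$ reach a common level $R\ge1/2$ equals $\rho$ to within a factor

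$$\frac{\ln[1-1.15(1-R)]}{1.15\,\ln R}.\tag{17}$$

This factor tends to one as $R\to1$. At $R=0.9$ it is $1.0083$, which corresponds to about $\pm5\%$ in $a$ for $^{52}$Cr and $\pm2.5\%$ for $^{50}$Cr. The price is sensitivity to noise. A 1% error in the measured ratio adds about 6% and 3%, respectively, and early times are harder to measure precisely.

Our bounds control the solution of the kinetic equation for the cross section of Eq. (9). They do not cover trap anharmonicity, large initial anisotropy, Bose enhancement, a finite ratio of collision rate to trap frequency, or corrections to Eq. (9) itself. We estimate the finite-energy corrections to the threshold formulas at the percent level for chromium at $1\,\mu$K. The quantity determined is the effective scattering length at the applied field. The experiment of Ref. [2] used an axially symmetric trap and a large frequency change, so we have not reanalyzed its data.

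In conclusion, we have enclosed the cross-dimensional relaxation of a dipolar Bose gas between explicit curves, with all higher moments of the distribution accounted for. One cloud at one temperature then suffices to establish a positive scattering length and to bracket its value. This removes the need for the temperature scan and the density calibration that limited the original determination.

Equations (5) and (12) are not specific to chromium. Within the same model they apply to erbium and dysprosium. Comparing Eq. (16) with the absolute rate in Eq. (12) would also provide an independent calibration of the density.

---

[1] C. R. Monroe, E. A. Cornell, C. A. Sackett, C. J. Myatt, and C. E. Wieman, Phys. Rev. Lett. **70**, 414 (1993).

[2] P. O. Schmidt, S. Hensler, J. Werner, A. Griesmaier, A. Görlitz, T. Pfau, and A. Simoni, arXiv:quant-ph/0303069.

[3] B. Pasquiou *et al.*, arXiv:1002.0222.

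[4] B. Restivo, S. Finelli, A. Simoni, A. Trenkwalder, M. Zaccanti, and A. Ciamei, arXiv:2611.12159.

[5] A. Griesmaier *et al.*, arXiv:cond-mat/0608171.

[6] Y. Tang, A. Sykes, N. Q. Burdick, J. L. Bohn, and B. L. Lev, Phys. Rev. A **92**, 022703 (2015).

[7] A. Patscheider *et al.*, arXiv:2112.11883.

[8] G. M. Kavoulakis, C. J. Pethick, and H. Smith, arXiv:cond-mat/9910081.

[9] J. L. Bohn and D. S. Jin, Phys. Rev. A **89**, 022702 (2014).

[10] R. R. W. Wang and J. L. Bohn, arXiv:2104.00724.

[11] A. G. Sykes and J. L. Bohn, Phys. Rev. A **91**, 013625 (2015).

[12] G. Bennett, J. Am. Stat. Assoc. **57**, 33 (1962); R. G. Gordon, J. Math. Phys. **9**, 655 (1968).

[13] R. Ołdziejewski and K. Jachymski, Phys. Rev. A **94**, 063638 (2016).
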